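# A short proof that truncated theta sums can be computed in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simplifying work of Hiary, Kuznetsov proved that $\sum_{k=0}^n \exp(2\pi i(zk+\tau k^2))$ can be computed to within $\epsilon$ in $O(L^3)$ operations on $O(L)$-bit numbers with $O(L^2)$ bits of memory, where $L=\log(n/\epsilon)$. We give a short, self-contained proof based on the residue theorem and the Gaussian integral. The algorithm is a single loop with one quadrature formula and no separate case for small $\tau$. It needs only $O(L^2\log L)$ operations and $O(L)$ bits of memory.

## 1. Introduction

Write $e(x)=\exp(2\pi i x)$, $\omega=e(1/8)$ and

$$F_n(z,\tau)=\sum_{k=0}^{n}e(zk+\tau k^2),\qquad F_{-1}=0 .$$

Throughout, $L=\log(n/\epsilon)$ and all implied constants are absolute.

### Known results

Hardy and Littlewood [4] showed that $F_n$ is approximately a multiple of a similar sum of length about $2n\tau$. Fedotov and Klopp [2] made this relation exact. Hiary [5] proved that $F_n$, and also its derivatives in $z$, can be computed in polylogarithmic time. His algorithm was implemented in [1].

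Kuznetsov [6] gave the simplest proof for $F_n$ that I know of, with the bounds quoted in the abstract [6, Theorem 2]. It rests on an identity involving the Mordell integral, which we normalize as

$$I(s,\tau)=\int_{\omega\mathbb R}\frac{e(\tau y^2+sy)}{1+e(y)}\,dy\qquad(s\in\mathbb R,\ \tau>0).$$

Lines parallel to $\omega\mathbb R$ are oriented upwards.

**Theorem 1** (Kuznetsov's identity). *Let $\tau>0$, $z\in\mathbb R$ and $f(x)=e(zx+\tau x^2)$. For all integers $m,n\ge-1$,*

$$F_n(z,\tau)=\gamma\,F_m\Big(\frac z{2\tau},-\frac1{4\tau}\Big)+R,\qquad \gamma=\frac{\omega}{\sqrt{2\tau}}\,e\Big(-\frac{z^2}{4\tau}\Big),$$

*where*

$$R=-f(-\tfrac12)\,I(z-\tau+1,\tau)-(-1)^m f(n+\tfrac12)\,I\big(z+(2n+1)\tau-m,\tau\big).$$

In [6, Theorem 1] this is stated for $m,n\ge0$ in terms of

$$h(w,-t)=\bar\omega\int_{\mathbb R}\frac{\exp(-\pi tx^2-2\pi w\bar\omega x)}{\cosh(\pi\bar\omega x)}\,dx\qquad(t>0).$$

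The substitution $y=\omega x$ gives $I(s,\tau)=\frac i2h(s-\frac12,-2\tau)$, so the two formulas agree.

### What is new

We give a short proof of the following strengthening of [6, Theorem 2].

**Theorem 2.** *There is an algorithm that, given $\epsilon\in(0,\frac1{10})$, $z,\tau\in[0,1]$ and an integer $n\ge1$, computes $F_n(z,\tau)$ to within $\epsilon$. It uses $O(L^2\log L)$ arithmetic operations on numbers of $O(L)$ bits, and $O(L)$ bits of memory.*

Most of the work in [5] and [6] goes into evaluating the remainder, and into a second algorithm for small $\tau$. Two observations replace that work.

1. Both integrals in $R$ can be arranged to have $0\le s\le1$. The integrand is then a Gaussian times a bounded function. After the substitution $y=\omega\sinh u$, the trapezoidal rule evaluates the integral at a cost only *logarithmic* in $1/\tau$.
2. We can therefore afford $\tau$ as small as $2^{-O(L)}$. Smaller values can be rounded away, because $F_n$ is Lipschitz with constant $O(n^3)$.

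| Task | In [6] | Here |
|---|---|---|
| The identity | Two functional equations for $h$, one proved by Parseval's theorem, then an elimination | Telescoping one integral |
| The Mordell integral | Propositions 1–3: a sum of error functions, a series with Euler numbers, and an error-function algorithm based on a quoted estimate | One trapezoidal sum |
| Small $\tau$ | Proposition 4: a second algorithm with two subcases, using high derivatives and Bernoulli numbers | Round $\tau$ so that its last bit is 1 |
| Short sums | Direct summation | Not needed |

The recursion and the reduction to $0\le\tau\le\frac14$ are Hiary's. The proof of Theorem 1 is a compact form of a classical contour argument (Mordell [7]; compare [2]), and I claim no new idea for it. The contour estimate for the trapezoidal rule is also classical [8]. That rule was applied to the related Riemann–Siegel integral by Turing and by Galway [3], and with a change of variable by Tyagi [9]. No result from these papers is assumed below.

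### Model of computation

As in [5, 6], the arithmetic operations are addition, multiplication, the logarithm of a positive number and the complex exponential. We also use comparisons and integer parts. Division and square roots take $O(1)$ operations, since $x^a=\exp(a\log x)$ for $x>0$ and $1/w=\bar w/|w|^2$.

We work in binary fixed point and round each result to $P$ fractional bits. The inputs and $\pi$ are read to this precision. Memory means the total size of the stored numbers.

## 2. Proof of Theorem 1

For integers $k,j$ let $\ell_k=k+\frac12+\omega\mathbb R$ and

$$J(k,j)=\int_{\ell_k}\frac{f(x)\,e(-jx)}{e(x)-1}\,dx .$$

The function $f$ has Gaussian decay along and between these lines, which justifies shifting them. Raising $k$ by one crosses a single pole, so

$$J(k,j)-J(k-1,j)=f(k).$$

Taking a difference in $j$ cancels the denominator and leaves a Gaussian integral:

$$J(k,j-1)-J(k,j)=\int_{\ell_k}e\big(\tau x^2+(z-j)x\big)\,dx=\gamma\,e\Big(\frac{zj}{2\tau}-\frac{j^2}{4\tau}\Big).$$

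Summing these two relations gives

$$J(n,m)-J(-1,-1)=F_n(z,\tau)-\gamma\,F_m\Big(\frac z{2\tau},-\frac1{4\tau}\Big).$$

The left side equals $R$, because the substitution $x=k+\frac12+y$ shows that

$$J(k,j)=-(-1)^jf(k+\tfrac12)\,I\big(z+(2k+1)\tau-j,\tau\big).\qquad\blacksquare$$

## 3. One quadrature formula

**Lemma 3.** *Let $B\ge2$ be an integer and $\delta=2^{-B}$. Let $0\le s\le1$ and $\delta\le\tau\le\frac14$. Put $K=B\lceil\log_2(B/\tau)\rceil$ and*

$$G(u)=\omega\cosh u\cdot e(\tau y^2)\cdot\frac{e(sy)}{1+e(y)},\qquad y=\omega\sinh u .$$

*Then*

$$I(s,\tau)=\frac1B\sum_{|k|\le K}G(k/B)+O(\delta).$$

**Proof.** Clearly $I(s,\tau)=\int_{\mathbb R}G(u)\,du$.

*A bound in a strip.* Let $u=x+iv$ with $|v|\le\frac16$, so that $\sinh u=\sinh x\cos v+i\cosh x\sin v$. If $|x|\le\frac13$, then $|y|\le\sinh(\sqrt5/6)<0.4$. If $|x|\ge\frac13$, then

$$|\operatorname{Im}y|=\frac{\cosh x\cos v}{\sqrt2}\,|\tanh x+\tan v|\ge\frac{\cos\frac16}{\sqrt2}\big(\tanh\tfrac13-\tan\tfrac16\big)>0.1 .$$

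Thus $y$ is at distance more than $0.1$ from $\mathbb Z+\frac12$. The functions $1/(1+e(\pm y))$ are bounded on that region, since they are periodic and have finite limits as $\operatorname{Im}y\to\pm\infty$. Because $0\le s\le1$, we have $|e(sy)|\le\max(1,|e(y)|)$. Hence

$$\Big|\frac{e(sy)}{1+e(y)}\Big|\le\max_\pm\frac1{|1+e(\pm y)|}=O(1).\tag{1}$$

Also $|\cosh u|\le\cosh x$ and $e(\tau y^2)=\exp(-2\pi\tau\sinh^2u)$, where

$$\operatorname{Re}\sinh^2u=\cos2v\,\sinh^2x-\sin^2v\ge\tfrac12\sinh^2x-1 .$$

So $G$ is holomorphic in the strip, and

$$G(x+iv)=O\big(\cosh x\,\exp(-\pi\tau\sinh^2x)\big).\tag{2}$$

The function inside the $O$ has integral $\tau^{-1/2}\le\delta^{-1/2}$ over $x\in\mathbb R$.

*Discretization.* Integrate $G(u)/(e(Bu)-1)$ around the rectangle $|x|\le(N+\frac12)/B$, $|v|\le\frac16$, and let the integer $N$ tend to infinity. On the vertical sides $e(Bu)$ is negative, so their contribution tends to $0$ by (2). Subtracting $I(s,\tau)=\int_{\mathbb R+i/6}G(u)\,du$ from the resulting identity gives

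$$\frac1B\sum_{k\in\mathbb Z}G(k/B)-I(s,\tau)=\int_{\mathbb R-i/6}\frac{G(u)\,du}{e(Bu)-1}+\int_{\mathbb R+i/6}\frac{G(u)\,du}{e(-Bu)-1}.$$

The exponentials in both denominators have modulus $\exp(\pi B/3)>2^{3B/2}=\delta^{-3/2}$. By (2), the right side is $O(\delta^{3/2}\delta^{-1/2})=O(\delta)$.

*Truncation.* Let $|k|>K$ and $x=|k|/B$. Then $x>\log_2(B/\tau)\ge3$, so $\tau\exp(x)\ge B$ and $\sinh x\ge\frac13\exp(x)\ge2x$. Therefore

$$\pi\tau\sinh^2x\ge\pi\tau\cdot\tfrac13\exp(x)\cdot2x\ge2Bx .$$

Now (2) gives $G(k/B)=O(\exp(x-2Bx))=O(\exp(-|k|))$. Since $K\ge B$, these terms sum to $O(\delta)$. $\blacksquare$

## 4. Proof of Theorem 2

Let $B=\lceil\log_2(n^3/\epsilon)\rceil+B_0$ and $\delta=2^{-B}$, where the positive integer $B_0$ is a sufficiently large absolute constant. Then $B=O(L)$ and $n\le2^B$. It suffices to compute $F_n(z,\tau)$ with error $O(n^3\delta)$.

From the definition, and because $k^2+k$ is even,

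$$F_n(z,\tau)=F_n(z+1,\tau)=F_n(z+\tfrac12,\tau+\tfrac12)=\overline{F_n(-z,-\tau)}.\tag{3}$$

### The algorithm

Start with $(n_0,z_0,\tau_0)=(n,z,\tau)$. For $j=0,1,\dots$, as long as $n_j\ge1$, do the following.

**(a) Round.** Choose *odd* multiples $w_j,t_j$ of $\delta$ within $2\delta$ of $z_j,\tau_j$ respectively. Using them in place of $z_j,\tau_j$ changes the sum by at most $4\pi\delta\sum_{k\le n_j}(k+k^2)=O(n_j^3\delta)$.

**(b) Reduce by (3).** Add the same multiple of $\frac12$ to $w_j$ and $t_j$, and change both signs if necessary, so that $0\le t_j\le\frac14$. Then add an integer to $w_j$ so that $0\le w_j-t_j+1<1$. The number $t_j$ is still an odd multiple of $\delta$, so $t_j\ge\delta$.

**(c) Transform.** Apply Theorem 1 to $F_{n_j}(w_j,t_j)$ with

$$m=n_{j+1}:=\lfloor w_j+(2n_j+1)t_j\rfloor\ge-1 .$$

Both integrals in $R$ have first argument in $[0,1)$. Replace them by the finite sums of Lemma 3. If the signs were changed in (b), conjugate the resulting identity, using (3).

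These steps produce explicit numbers $\gamma_j$, $R_j$ and $(z_{j+1},\tau_{j+1})=\pm\big(\frac{w_j}{2t_j},-\frac1{4t_j}\big)$ such that

$$F_{n_j}(z_j,\tau_j)=\gamma_jF_{n_{j+1}}(z_{j+1},\tau_{j+1})+R_j+O(n_j^3\delta),\qquad|\gamma_j|=(2t_j)^{-1/2}.\tag{4}$$

Stop at the first index $r$ with $n_r\in\{-1,0\}$. Then $F_{n_r}=n_r+1$ exactly, whatever its arguments. With $\alpha_0=1$ and $\alpha_{j+1}=\alpha_j\gamma_j$, output

$$S=\sum_{j<r}\alpha_jR_j+\alpha_r(n_r+1).$$

### Termination and accuracy

Since $w_j<t_j$, we have $n_{j+1}<2t_j(n_j+1)$. As $t_j\le\frac14$, $n_j\ge1$ and the lengths are integers, it follows that

$$n_{j+1}\le n_j/2\qquad\text{and}\qquad n_{j+1}\le4t_jn_j .$$

Hence $r\le1+\log_2n$. Moreover, if $n_{j+1}\ge1$, then

$$|\gamma_j|^2=\frac1{2t_j}\le\frac{2n_j}{n_{j+1}}\le\Big(\frac{n_j}{n_{j+1}}\Big)^2 .$$

Multiplying these inequalities, and using $t_{r-1}\ge\delta$ for the last step, we get

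$$|\alpha_j|\le n/n_j\quad(j<r),\qquad|\alpha_r|\le n\delta^{-1/2}\le2^{2B}.\tag{5}$$

By (4) and (5),

$$F_n(z,\tau)-S=O\Big(\sum_{j<r}|\alpha_j|\,n_j^3\delta\Big)=O\Big(n\delta\sum_{j<r}n_j^2\Big)=O(n^3\delta).$$

### Operations

Step $j$ takes $O(B\log(B/t_j))$ operations, namely $O(1)$ for each quadrature node. By (4) and (5),

$$\sum_{j<r}\log\frac B{t_j}=r\log(2B)+2\log|\alpha_r|=O(B\log B).$$

The total is therefore $O(B^2\log B)=O(L^2\log L)$.

### Word length

We show that $P=O(B)$ suffices. The numbers $z_j,\tau_j$ have modulus at most $2^B$ and are used only in (a), where it is enough to know them to within $\delta$. After that, $w_j$, $t_j$, $n_{j+1}$ and the arguments of both integrals are computed exactly. So further round-off affects only $\gamma_j$, $R_j$ and $S$.

Each $\gamma_j$, each value of $f$ and each $G(k/B)$ is obtained from these exact data in $O(1)$ operations. For $k<0$, evaluate the fraction in $G$ as $e((s-1)y)/(1+e(-y))$. Then every value of $e(\cdot)$ that occurs has modulus at most $1$, and the denominators $1+e(\pm y)$ are bounded away from zero by (1).

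We also have $|k|/B=O(B)$, $n_j\le2^B$ and $t_j\ge2^{-B}$. Hence all intermediate values have modulus at most $2^{O(B)}$, and all divisors and arguments of logarithms have modulus at least $2^{-O(B)}$. Each operation therefore has Lipschitz constant $2^{O(B)}$ within distance $2^{-O(B)}$ of its exact arguments.

So, when $P$ is a large multiple of $B$, each of these quantities is computed with error $2^{O(B)-P}$. The same holds for $R_j$, which is a sum of $O(B^2)$ terms. Since $|\gamma_j|\ge1$, each product $\alpha_j$, having $O(B)$ factors, is computed with relative error $2^{O(B)-P}$. By (5) and $|R_j|\le2^{O(B)}$, the error in $S$ is also $2^{O(B)-P}$.

This is at most $\delta$ when $P$ is a large enough absolute multiple of $B$. All numbers then have $O(B)=O(L)$ bits.

### Memory

We store only the current parameters, the current $\alpha_j$, the counters, the running sums for $S$ and for the quadratures, and $O(1)$ temporary values. These are $O(1)$ numbers, or $O(L)$ bits. $\blacksquare$
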